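\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{Polyhedral Clinching Auctions and the Surviving Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goel, Mirrokni and Paes Leme showed that, in every polymatroidal environment with public budgets, their polyhedral clinching auction is truthful, individually rational, budget feasible and Pareto optimal. We give a short, self-contained proof of this theorem.

The proof follows the set of bases that the current demands still allow. This set shrinks without becoming empty, and each player always clinches up to her smallest share in it. Pareto optimality then follows by moving the final allocation slightly toward a competing one. No characterization of Pareto-optimal outcomes is needed, nor any description of the tight sets of the final allocation.
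\end{abstract}

\section{Introduction}

When bidders have budgets, a truthful auction cannot in general maximize welfare, and the usual goal becomes Pareto optimality. Dobzinski, Lavi and Nisan \cite{DLN} reached this goal for identical goods and public budgets by adapting the clinching auction of Ausubel \cite{Ausubel}. Fiat et al.\ \cite{FLSS} treated matching markets. The main theorem of Goel, Mirrokni and Paes Leme \cite{GMP12} covers a divisible good under arbitrary polymatroid constraints, including sponsored search with many keywords and slots. The incentive properties of their auction are easy to see. The work lies in understanding the clinching step and in proving Pareto optimality.

\runin{Our Results and Techniques.}
We reprove that theorem for the same auction, with the same discrete price clocks, and including the computation of the clinching step by submodular minimization (Theorem~\ref{thm:main}).

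Call a player's current allocation plus her demand her \emph{ceiling}, and say that a base of the polymatroid \emph{survives} if it lies below all the ceilings. The proof has two steps.
\begin{enumerate}
\item \emph{Clinching raises each player to her minimum over the surviving bases} (Lemma~\ref{lem:invariant}). A price increase lowers one ceiling, but not below that player's minimum, so some base always survives. This single induction shows that clinching is feasible and that everything is sold, and it yields the formula for the clinched amounts.
\item \emph{Players of high value cannot gain at the expense of players of low value} (Lemma~\ref{lem:levels}). Look at a round in which exactly the low players have left. Every high player who ends with unspent money has room below her ceiling in that round. A small transfer to such players would therefore give a surviving base in which some low player has less than she has already clinched, contradicting the first step.
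\end{enumerate}
The only fact about polymatroids that we use is Fact~\ref{fact:edmonds}, whose short proof is included.

\runin{Other Related Work.}
The proof in \cite{GMP12} computes the submodular functions of the residual polymatroid and of its slices, and tracks them to show that everything is sold. It then characterizes Pareto-optimal outcomes by separating tight sets, arranges these sets in a chain, and verifies the characterization by examining a player's last clinch. Later analyses rest on a \emph{tight sets lemma}, which classifies the ways in which players drop out and extracts a chain of tight sets from the run; see \cite{GMP14,HS22,HS23} and the statement in \cite{Sato}, where it is also credited to the journal version of \cite{GMP12}. That lemma gives more information about the outcome than we obtain, and it has other uses, but the theorem does not need it. The proof below has no residual submodular functions, no chain of tight sets and no case analysis of dropouts.

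Several ingredients are borrowed. The ceiling, and its invariance under clinching, appear in \cite{GMP12}, and \cite{GMP14} expresses the clinched amounts through the polymatroid capped by it. The formula of Lemma~\ref{lem:compute} is not new: it follows from identities of Sato \cite{Sato} and of Hirai and Sato \cite{HS23}, and for identical goods it is Ausubel's rule for cumulative clinches. An invariant saying that the remaining goods can still be sold is used in \cite{FLSS,GMP12}. Without budgets, selling a bidder what every remaining base must give her is the idea behind the auction of Bikhchandani et al.\ \cite{BVSV}, whose analysis for matroids was simplified by Peis and Rieken \cite{PR}. Our incentive argument is the standard one, and summation over value levels is the usual analysis of the greedy algorithm, also used in \cite{GMP12}. What we add is the direct induction on surviving bases and the perturbation argument that turns it into Pareto optimality.

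\section{Auctions for Polymatroidal Environments}

A divisible good is sold to players $[n]=\{1,\dots,n\}$. Player $i$ has a private value $v_i>0$ per unit and a public budget $B_i\in[0,\infty]$, and she submits a positive bid. The possible allocations form a set $P\subseteq\R^n_+$. An outcome $(x,\pi)$ consists of an allocation and a vector of real payments, and it is \emph{feasible} if $x\in P$ and $\pi\le B$. Player $i$ then has utility $v_ix_i-\pi_i$; paying more than $B_i$ would give her utility $-\infty$. The auctioneer's utility is $\sum_i\pi_i$. Besides feasibility, an auction should have three properties.
\begin{itemize}
\item \emph{Individual rationality}: a player who bids her value has non-negative utility.
\item \emph{Truthfulness}: whatever the others bid, bidding her value maximizes a player's utility.
\item \emph{Pareto optimality}: under truthful bids, no feasible outcome is at least as good for every player and for the auctioneer, and strictly better for one of them.
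\end{itemize}

\subsection{Polymatroids and their bases}

Write $y(S)=\sum_{i\in S}y_i$. Throughout, the environment is a polymatroid
\[
P=\{y\in\R^n_+ : y(S)\le f(S)\text{ for all }S\subseteq[n]\},
\]
where $f:2^{[n]}\to\R_+$ is monotone and submodular and, without loss of generality, $f(\emptyset)=0$. The set $P$ is compact, convex and downward closed. A \emph{base} is a point $y\in P$ with $y([n])=f([n])$. The following fact is due to Edmonds \cite{Edmonds}.

\begin{fact}\label{fact:edmonds}
Let $c\in[0,\infty]^n$. Every coordinatewise maximal point $y$ of $\{y\in P:y\le c\}$ satisfies
\[
y([n])=\min_{T\subseteq[n]}\{f(T)+c([n]\setminus T)\}.
\]
In particular, bases exist, and if some base lies below $c$, then every $w\in P$ with $w\le c$ can be raised to a base $y$ with $w\le y\le c$.
\end{fact}

\begin{proof}
Clearly $y([n])\le f(T)+c([n]\setminus T)$ for all $T$. Call $S$ tight if $y(S)=f(S)$. If $S$ and $S'$ are tight, then
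\[
y(S\cup S')=f(S)+f(S')-y(S\cap S')\ge f(S)+f(S')-f(S\cap S')\ge f(S\cup S').
\]
So the union $T$ of all tight sets is tight. By maximality $y_i=c_i$ for $i\notin T$, which gives equality for this $T$. Taking all $c_i=\infty$ shows that bases exist. Finally, raise $w$ to a maximal point below $c$. A base below $c$ is also such a maximal point, so the two have the same sum.
\end{proof}

\section{Analysis of the Clinching Auction}

\textbf{The auction.}
We recall the auction of \cite{GMP12}, writing $v$ for the bids. It has a fixed step $\epsilon>0$. Player $i$ has a price $p_i$ and a promised allocation $\rho_i$, both initially $0$, and a remaining budget $b_i$, initially $B_i$. She is \emph{active} while $p_i<v_i$. Her \emph{demand} is $d_i=b_i/p_i$ if she is active, read as $\infty$ when $p_i=0$, and $d_i=0$ otherwise. Each round has two steps.
\begin{enumerate}
\item \emph{Clinching.} Compute the vector $\delta$ of Definition~\ref{def:clinch}. Every player $i$ buys $\delta_i$ units at price $p_i$, so $\rho_i$ grows by $\delta_i$ and $b_i$ falls by $p_i\delta_i$.
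\item \emph{Price increase.} The price of one player, chosen in cyclic order, grows by $\epsilon$.
\end{enumerate}
The auction ends when $d=0$ after a clinching step, at the latest when all prices have reached the bids. We write $x$ for the final value of $\rho$ and $\pi$ for the total payments.

\begin{defn}[clinching \cite{GMP12}]\label{def:clinch}
Let $P_{\rho,d}=\{z\in\R^n_+:\rho+z\in P,\ z\le d\}$, and let $P^i_{\rho,d}(t)=\{z_{-i}:(t,z_{-i})\in P_{\rho,d}\}$ be what the others can still receive if player $i$ takes $t$ more units. Then
\[
\delta_i=\sup\{t\ge0:P^i_{\rho,d}(t)=P^i_{\rho,d}(0)\}.
\]
\end{defn}

\runin{Surviving bases.}
Define the \emph{ceiling} and the set of \emph{surviving bases} by
\[
c=\rho+d,\qquad K=\{y:y\text{ is a base and }y\le c\}.
\]
The definition of $K$ does not require $y\ge\rho$. That this holds anyway is the point of the next lemma.

\begin{lemma}\label{lem:invariant}
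At the start of every round,
\begin{equation}\label{eq:inv}
K\ne\emptyset\qquad\text{and}\qquad y\ge\rho\ \text{ for all }y\in K.
\end{equation}
Clinching raises each $\rho_i$ to $m_i:=\min_{y\in K}y_i$, respects the budgets and leaves $c$ unchanged. The ceiling never increases.
\end{lemma}

\begin{proof}
In the first round $\rho=0$ and all ceilings are infinite, so \eqref{eq:inv} holds. Suppose that it holds at the start of some round, and fix $i$.

Let $0\le t\le m_i-\rho_i$ and $z_{-i}\in P^i_{\rho,d}(0)$. By Fact~\ref{fact:edmonds}, the point $\rho+(0,z_{-i})$ lies below some $y\in K$. Since $y_i\ge m_i$, so does $\rho+(t,z_{-i})$. Thus $P^i_{\rho,d}(0)\subseteq P^i_{\rho,d}(t)$, and the reverse inclusion holds by downward closure. Now let $t>m_i-\rho_i$, and pick $y\in K$ with $y_i=m_i$. As $y\ge\rho$, the vector $(y-\rho)_{-i}$ lies in $P^i_{\rho,d}(0)$. It does not lie in $P^i_{\rho,d}(t)$, because the total allocation would exceed $f([n])$. Hence $\delta_i=m_i-\rho_i$.

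Since $m_i\le c_i$, we have $\delta_i\le d_i$. So the purchase is within the budget, and it lowers $d_i$ by $\delta_i$ (an infinite demand stays infinite). Therefore $c$ and $K$ do not change.

The price increase affects a single ceiling $c_j$. This ceiling does not rise, and it remains at least $\rho_j=m_j$. So $K$ can only shrink, and it keeps any base with $y_j=m_j$. This gives \eqref{eq:inv} for the next round.
\end{proof}

When the auction ends we have $c=\rho=x$, and so $K=\{x\}$. Consequently,
\begin{equation}\label{eq:final}
x\text{ is a base, and }x\le c\text{ in every round.}
\end{equation}
Further rounds would change nothing but the prices, so from now on we let the clocks run forever.

\begin{lemma}\label{lem:compute}
The amount $\delta_i$ can be found by one submodular minimization:
\[
\rho_i+\delta_i=f([n])-\min_{T\subseteq[n]\setminus i}\{f(T)+c([n]\setminus(T\cup i))\}.
\]
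\end{lemma}

\begin{proof}
We have $m_i=f([n])-\max_{y\in K}y([n]\setminus i)$. Every point of $P$ below $c$ can be raised to a member of $K$, so the maximum may be taken over all such points. Now apply Fact~\ref{fact:edmonds} on the ground set $[n]\setminus i$. Infinite ceilings may first be replaced by $f([n])$, which excludes no point of $P$. The function being minimized is then a finite submodular function plus a modular one.
\end{proof}

A submodular function given by a value oracle can be minimized in strongly polynomial time \cite{Schrijver}, so the same bound holds for each round. Lemma~\ref{lem:invariant} also gives the form of the rule stated in \cite{GMP12}: the maxima of $z([n])$ and of $z([n]\setminus i)$ over $P_{\rho,d}$ are $f([n])-\rho([n])$ and $f([n])-m_i-\rho([n]\setminus i)$, and their difference is $\delta_i$.

\begin{lemma}\label{lem:truthful}
For every $\epsilon>0$, the auction is feasible, individually rational and truthful.
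\end{lemma}

\begin{proof}
Feasibility follows from Lemma~\ref{lem:invariant} and \eqref{eq:final}. A player buys only at prices below her bid, which gives individual rationality. Fix the other bids, and compare the runs in which player $i$ bids her value $v_i$ and some other number $v_i'$. The prices do not depend on the bids, so the runs agree until $p_i\ge\min\{v_i,v_i'\}$. From then on she buys nothing in the run with the smaller bid. If $v_i'<v_i$, lying only forfeits purchases at prices below $v_i$. If $v_i'>v_i$, it only adds purchases at prices at least $v_i$.
\end{proof}

\runin{Pareto optimality.}
Assume now that the bids are truthful and that the step separates distinct values:
\begin{equation}\label{eq:step}
\epsilon\le|v_i-v_j|\quad\text{whenever }v_i\ne v_j.
\end{equation}
This is the hypothesis of \cite{GMP12}, where the inequality is strict. It holds, for instance, if all values are multiples of $\epsilon$. Call player $i$ \emph{exhausted} if her final payment is $\pi_i=B_i$.

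\begin{lemma}\label{lem:levels}
Let $z\in P$ satisfy $z_i\le x_i$ for every exhausted player $i$. Then $z(H)\le x(H)$ for every set of the form $H=\{i:v_i\ge t\}$.
\end{lemma}

\begin{proof}
Any two prices differ by at most $\epsilon$. So if $i$ is inactive and $v_j<v_i$, then $p_j\ge v_i-\epsilon\ge v_j$, and $j$ is inactive too. As only one price moves per round, the players become inactive one at a time, in non-decreasing order of value. Hence in some round the active players are exactly those in $H$. Consider the state at the start of that round.
\begin{enumerate}
\item[(a)] If $i\notin H$, then $x_i=\rho_i$, since she buys nothing more.
\item[(b)] If $i\in H$ is not exhausted, then $x_i<c_i$. This is clear if $d_i=\infty$. Otherwise she goes on to buy $x_i-\rho_i$ units at prices at least $p_i$ without spending all of $b_i$, so $x_i-\rho_i<b_i/p_i=d_i$.
\end{enumerate}
We may assume that $z$ vanishes outside $H$. Then (b) applies to every $i$ with $z_i>x_i$. Since $x\le c$ by \eqref{eq:final}, for small $\eta>0$ the point
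\[
w=(1-\eta)x+\eta z\in P
\]
lies below $c$. Raise it to a base $y\in K$ by Fact~\ref{fact:edmonds}. By \eqref{eq:inv} and (a), we have $y_i\ge x_i$ for all $i\notin H$. The bases $x$ and $y$ have the same sum, so $w(H)\le y(H)\le x(H)$. That is, $z(H)\le x(H)$.
\end{proof}

\begin{theorem}[Goel, Mirrokni and Paes Leme \cite{GMP12}]\label{thm:main}
In every polymatroidal environment with public budgets, the polyhedral clinching auction is truthful and individually rational, respects the budgets and allocates a base. Each round runs in polynomial time given a value oracle for $f$. If the step satisfies \eqref{eq:step}, the outcome is Pareto optimal.
\end{theorem}

\begin{proof}
Only Pareto optimality remains. Let $(x',\pi')$ be a feasible outcome in which no player is worse off and the revenue is no lower. Put $z_i=\min\{x_i,x_i'\}$ if $i$ is exhausted and $z_i=x_i'$ otherwise. Then $z$ satisfies the hypothesis of Lemma~\ref{lem:levels}, and
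\[
\pi_i'-\pi_i\le v_i(z_i-x_i)\qquad\text{for all }i.
\]
Indeed, if $z_i=x_i'$, this says that player $i$ is no worse off. Otherwise $i$ is exhausted and $z_i=x_i$, and it says that $\pi_i'\le B_i$.

Let $t_1<\dots<t_k$ be the distinct values, let $t_0=0$, and let $H_\ell=\{i:v_i\ge t_\ell\}$. Summing over the players,
\[
0\le\sum_i(\pi_i'-\pi_i)\le\sum_iv_i(z_i-x_i)=\sum_{\ell=1}^k(t_\ell-t_{\ell-1})\bigl(z(H_\ell)-x(H_\ell)\bigr).
\]
By Lemma~\ref{lem:levels} no term on the right is positive, so all of them vanish. Since $H_1=[n]$, the point $z$ is a base, and $z\le x'\in P$ forces $z=x'$. Therefore $\sum_iv_ix_i'=\sum_iv_ix_i$. These two sums are the total utility of the players and the auctioneer in the two outcomes. As nobody is worse off, nobody is strictly better off.
\end{proof}

\runin{Extensions and limitations.}
The cyclic order and condition \eqref{eq:step} were used only to make the players leave in order of value. The proof therefore applies to any bid-independent schedule that raises one price per round, eventually passes every bid and has this property. Some condition on the step is needed. With one unit for sale, unlimited budgets and $v_2<v_1\le\epsilon$, player~1 leaves first and player~2 takes the unit, although both would gain from a resale. The impossibility results of \cite{GMP12} for general polytopes and for decreasing marginal values are separate theorems, which we have not revisited.

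\end{document}
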